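# Electroweak baryogenesis from quark sources at slow walls: the role of Gauss's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transport equations of electroweak baryogenesis (EWBG) are normally solved without gauge fields. For quark sources, they predict a baryon asymmetry that is suppressed by strong sphalerons and tends to a constant at small wall speed $v$, until weak sphalerons wash it out. We show that this is not the leading term for slow walls. The hypercharge electric field required by Gauss's law draws left-handed leptons in front of the wall, where strong sphalerons cannot erase them. We solve the screened equations at leading order in $v$, for any wall profile and source shape, including the back-reaction of weak sphalerons. Above the washout scale, the asymmetry from the semiclassical (WKB) top quark force grows as $1/v$. For a solvable wall, the new term is 1.4 to 7 times the conventional result at $v=0.1$–$0.016$, with the opposite sign. For sources that inject a net light-quark chirality, the asymmetry grows as $1/v^2$, is independent of the strong sphaleron rate, and can be enhanced by two orders of magnitude.

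## I. Introduction

EWBG requires a $CP$-violating source in the bubble wall, and transport that carries the resulting left-handed density to the region where sphalerons are active. Cline and Laurent [1] compared the WKB source with that of the VEV-insertion approximation (VIA) for light fermions. They estimated

$$
|\eta_B^{\rm WKB}/\eta_B^{\rm VIA}|\sim\max\left[\Gamma/T,\ v^2/(DT)\right],\tag{1}
$$

where $\Gamma$ is a relaxation rate and $D$ a diffusion constant. For quark sources they found an asymmetry limited by strong sphalerons, with the leptons decoupled. It was large enough for $c$-$t$ mixing, and two to three orders of magnitude too small for $b$-$s$ mixing.

The VIA source has since been argued to vanish in a consistent derivation [2,3]. The WKB equations [4] have been extended to many moments, automated and rederived [5–8]. To our knowledge, none of these networks contains the gauge potentials. Their solutions for a quark source carry hypercharge in front of the wall, which a conducting plasma does not allow.

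Screening was studied early on [9–11]. The closest work is that of Cline and Kainulainen [12], who included the electric field in the diffusion equations and showed that it matters when species have unequal mobilities. They found an enhancement of 1.7 for a $\tau$ flux, and noted that a quark flux induces a small lepton density. That mechanism is theirs. Their calculation took the flux as given and contained no reactions, so screening appeared as a modest correction.

For quarks, however, the term being corrected is cancelled by strong sphalerons [13]. The cancellation is known to be spoiled by mass effects [13] and by the $\tau$ Yukawa coupling [14,15]. We show that screening spoils it with no small mass or coupling, and that for slow walls it supplies the leading term. Our main result, Eq. (7), gives that term in closed form for both kinds of source.

In Section II we set up the equations, and in Section III we solve them. Section IV applies the solution to the WKB top source, including $c$-$t$ mixing, and Section V to light fermions. Conclusions are given in Section VI. All numbers are direct evaluations of the formulas shown.

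## II. Sources and fluid equations

### A. Gauge fields

We work in the wall frame, with the wall confined to $|z|<z_0$ and the symmetric phase at $z>z_0$. Let $\mu$ be the vector of electrochemical potentials. Its entry for species $i$ is the ordinary chemical potential plus $Y_i\phi_Y+T_{3i}\phi_3$, where $\phi_Y$ and $\phi_3$ are the electrostatic potentials. The steady diffusion equations are

$$
j=-\sigma(\mu'-F)-v\chi\mu,\qquad j'=S-\Gamma\mu-\gamma\,w\,(w\cdot\mu).\tag{2}
$$

Here $n=\chi\mu$ are the densities, $\sigma>0$ is the conductivity matrix, and $\Gamma\ge0$ contains all reactions except weak sphalerons. The matrices are symmetric. They take constant values, labelled $\pm$, for $\pm z>z_0$, and are otherwise arbitrary functions of $z$.

The last term describes weak sphalerons, with $w\cdot\mu=\sum_{\rm gen}(3\mu_q+\mu_l)$ summed over doublets. We have $\gamma=\Gamma_{\rm diff}/2T$ for $z>z_0$, where $\Gamma_{\rm diff}$ is the Chern–Simons diffusion rate, and $\gamma=0$ for $z<-z_0$. The vector $B$ of baryon numbers satisfies $w\cdot B=3$.

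In the symmetric phase the free susceptibility is $\chi^0=gT^2/6$, and $\sigma_i=D_i\chi^0_i$. The weights are $g=6,3,2,1,4$ for a quark doublet, quark singlet, lepton doublet, lepton singlet and the Higgs doublet. Beyond a Debye length, Gauss's law enforces neutrality. Eliminating the potentials gives

$$
\chi_+=\chi^0-\sum_{G=Y,T_3}\frac{\chi^0G\,G^{T}\chi^0}{G\cdot\chi^0G}.\tag{3}
$$

In the broken phase only the electric charge $Q$ remains a null vector of $\chi$. A stationary supercurrent requires the condensate to have a uniform electrochemical potential, which we set to zero. The helicity-flip and Higgs damping terms then have their usual form.

The gauge fields therefore enter Eq. (2) only through $\chi$, which is multiplied by $v$. The usual network is recovered by putting $\chi\to\chi^0$.

We write $K_\pm=\ker\Gamma_\pm$ for the spaces of charges conserved in each phase. We assume that those in $K_-$ are conserved by $\Gamma(z)$ everywhere.

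### B. Sources

The sources are supported in the wall, and are of two kinds. The WKB source is a force. In the approximation of Ref. [1],

$$
F_{f_L}=-F_{f_R}=\Phi',\qquad \Phi\propto v\,|m_f|^2\theta'/T^2,\tag{4}
$$

where $\theta$ is the phase of the mass. An injection source $S$ instead deposits a density

$$
\nu=\frac1v\int S\,dz,\qquad B\cdot\nu=0,
$$

which is independent of $v$ for slow walls. The VIA source is of this kind, as is quantum reflection from a thin wall [11]. Our results do not depend on how $F$ or $S$ is derived.

### C. Collision rates

We adopt the values of Ref. [1]:

- diffusion constants $(D_q,D_h,D_L,D_R)=(7.4,\,20,\,90,\,490)/T$;
- strong sphaleron rate $\Gamma_{SS}=8.7\times10^{-3}T$ and top Yukawa rate $\Gamma_Y=0.03\,T$;
- weak sphaleron rate corresponding to $\Gamma_{\rm diff}=1.05\times10^{-6}T^4$.

It is convenient to define $\Gamma_B=45\gamma/(2T^2)=1.18\times10^{-5}T$. Light Yukawa reactions are neglected unless stated otherwise.

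## III. Analytic solution

### A. A sum rule

The effect can be seen before solving anything. Let $X$ be the charge equal to $1/2$ on all quarks, $1$ on lepton doublets and $0$ otherwise. Then $X\in K_+$ and $X\cdot\chi^0Y=0$. The left-handed density is $n_L=\frac12n_5+X\cdot n$, where $n_5$ is the axial quark number.

Ignore weak sphalerons for the moment. For $q\in K_+$, the current $q\cdot j$ vanishes at $z>z_0$, so

$$
v\int_{z_0}^\infty q\cdot n\,dz=q\cdot\sigma\,[\mu(z_0)-\mu(\infty)].
$$

The vector $\mu(\infty)$ is pure gauge. Its hypercharge component is fixed by taking $q=Y$, for which the left side is zero. Taking $q=X$ then gives, at any $v$,

$$
\int_{z_0}^\infty n_L\,dz=\frac12\int_{z_0}^\infty n_5\,dz+\frac1v\,(X+\kappa_0Y)\cdot\sigma\mu(z_0),\tag{5}
$$

$$
\kappa_0=\frac{3(D_L-D_q)}{\frac{11}2D_q+D_h+\frac32D_L+3D_R}=0.149 .
$$

Without screening, $\kappa_0$ is absent. For a quark source with equal quark susceptibilities and mobilities, the $X$ term then vanishes by baryon conservation. Only the first term is left, and strong sphalerons suppress it. The term $\kappa_0Y$ is not suppressed in this way, and it has an additional power of $1/v$.

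### B. Slow walls

We now include weak sphalerons, and expand in $v$ at fixed $\gamma/v^2$. Define the following quantities, with inverses taken on $K_+$ and on $K_-/Q$ respectively:

$$
d=(k\sigma_++v\chi_+)^{-1}w,\qquad k=\gamma\,w\cdot d,\qquad p=\gamma\sigma_+d,\qquad \Delta=v+p\cdot\chi_-^{-1}w.\tag{6}
$$

Since $w\cdot d$ is positive and decreasing in $k$, there is a unique root $k>0$, of order $v$. Because $w$ and $\chi_+$ annihilate $Y$ and $T_3$, so does $p$.

Let $J=\sigma\xi'$ be the static current defined by $(\sigma\xi')'=\Gamma\xi$, with $\xi'\to\gamma d$ at $+\infty$ and $\xi'$ tending to an element of $K_-$ at $-\infty$. Provided $\Delta\neq0$, the baryon density left behind the wall is

$$
\boxed{\;n_B=-\frac3\Delta\left[p\cdot\chi_-^{-1}\nu+\int F\cdot J\,dz\right]\;}\tag{7}
$$

with corrections of order $v|\nu|$ and $v|F|$. The derivation has four steps.

*Reciprocity.* Put $\mathcal R=\Gamma+\gamma ww^T$. Let $\Psi$ be the bounded solution of

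$$
(\sigma\Psi')'-v\chi\Psi'-\mathcal R\Psi=0,\qquad\Psi(-\infty)=B.\tag{8}
$$

This plays the role of the kernel used in Ref. [16]. Equations (2) and (8) imply

$$
(\Psi\cdot j+\mu\cdot\sigma\Psi')'=\Psi\cdot S+F\cdot\sigma\Psi'.\tag{9}
$$

The bracket vanishes at $+\infty$ and equals $-vn_B$ at $-\infty$. Hence, exactly,

$$
v\,n_B=\int(\Psi\cdot S+F\cdot\sigma\Psi')\,dz.\tag{10}
$$

*In front of the wall.* Here $\Psi$ is a constant in $\ker\mathcal R_+$ plus decaying modes $e^{-kz}$. These modes are null vectors of $k^2\sigma_++vk\chi_+-\mathcal R_+$. The roots are real, since $\sigma_+>0$ and $\mathcal R_+\geq0$. The matrix increases strictly with $k>0$, so there are ${\rm rank}\,\Gamma_++1$ positive roots.

All but one of them remain finite as $v\to0$. For the last one, the components of the mode outside $K_+$ are $O(v^2)$. Projecting on $K_+$ then gives Eq. (6), with the mode proportional to $d$. Only this mode contributes to $w\cdot\Psi$ once the fast modes have decayed. Thus for $|\Gamma_+/\sigma_+|^{-1/2}\ll z\ll1/k$,

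$$
\Psi'=-k\,d\,\frac{w\cdot\Psi}{w\cdot d}=-\gamma d\,(w\cdot\Psi).\tag{11}
$$

*Near the wall.* Write $\Psi=\Psi_0+\Psi_1+O(v^2)$. The leading term is a bounded solution of $(\sigma\Psi_0')'=\Gamma\Psi_0$. Multiplying by $\Psi_0$ and integrating shows that it is a constant in $K_-$.

Since $\Psi_0'=0$ and $\gamma=O(v^2)$, the first-order term obeys the same static equation. By Eq. (11), $\Psi_1=-(w\cdot\Psi_0)\,\xi$. The form of $\chi(z)$ inside the wall has dropped out.

The function $\xi$ exists and is unique up to a constant in $K_-$. To see uniqueness, set $d=0$. The conserved currents $q\cdot\sigma\xi'$, $q\in K_-$, then vanish, so the slope at $-\infty$ vanishes. The integration by parts just used makes $\xi$ constant.

For existence, let $N$ be the number of species. Excluding growing exponentials and fixing the slope imposes $N+{\rm rank}\,\Gamma_-$ linear conditions on $2N$ constants. The kernel has dimension $\dim K_-=N-{\rm rank}\,\Gamma_-$, so the conditions are independent and can be met.

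*Behind the wall.* For $q\in K_-$, integrating Eq. (8) from $-\infty$ gives $q\cdot\sigma\Psi'=v\,q\cdot\chi_-(\Psi-B)$. At first order, the left side is constant across the wall. Matching it to Eq. (11) gives

$$
\Psi_0=B-\frac{w\cdot\Psi_0}{v}\,\chi_-^{-1}p,\qquad w\cdot\Psi_0=\frac{3v}{\Delta}.
$$

Substituting $\Psi_0$ and $\Psi_1$ into Eq. (10) yields Eq. (7).

This is a regular expansion of a finite linear system for the mode amplitudes, whose leading order is nonsingular when $\Delta\ne0$. The expansion parameter is $v\ell/D_q\approx2v$, where $\ell\approx15/T$ is the relaxation length of the fast reactions.

### C. Standard Model plasma

The isospin singlets in $K_+$ split into four subspaces that are orthogonal with respect to both $\chi^0$ and $\sigma_+$. On each one, $\sigma_+=D_a\chi^0$ as quadratic forms.

Three of them consist of quark charges ($a=q$), lepton doublet charges ($a=L$) and lepton singlet charges ($a=R$). The fourth ($a=H$) is the familiar Higgs diffusion mode [17]. It is spanned by the vector $\mathfrak h$ with entries

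$$
\mathfrak h_{\rm Higgs}=1,\quad \mathfrak h_{q_3}=-\tfrac27,\quad \mathfrak h_{t_R}=\tfrac57,\quad \mathfrak h_{q_{1,2}}=\tfrac17,
$$

and $-\frac17$ on the other five quark singlets. It has $D_H=(14D_h+9D_q)/23=15.1/T$.

Decompose $Y=\sum_aY_a$ and $X=X_q+X_L$. Then $Y_H=\mathfrak h/2$, and for $a=(q,H,L,R)$,

$$
N_a\equiv Y_a\cdot gY_a=\left(\tfrac{34}7,\tfrac{23}{14},\tfrac32,3\right),\qquad X_a\cdot gY_a=(3,0,-3,0).
$$

We also need $X_q\cdot gX_q=9$ and $X_L\cdot gX_L=6$. On $K_+$, $w=gX/2$.

Put $x=k/v$ and $\hat D_a=D_a/(1+xD_a)$. By Eq. (3), $\chi_+d$ differs from $\chi^0d$ by a multiple of $\chi^0Y$. This multiple is fixed by $Y\cdot\sigma_+d=0$. We obtain

$$
d=\frac{3}{vT^2}\sum_a\frac{X_a+\kappa Y_a}{1+xD_a},\qquad
\kappa=\frac{3(\hat D_L-\hat D_q)}{\sum_aN_a\hat D_a},\tag{12}
$$

$$
v^2=\frac{\Gamma_B}{5x}\left[\frac{3+\kappa}{1+xD_q}+\frac{2-\kappa}{1+xD_L}\right].\tag{13}
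$$

The solution is thus explicit in the parameter $x$. When back-reaction is negligible, $x=\Gamma_B/v^2$ and $\kappa=\kappa_0$.

For the broken phase we use massless susceptibilities together with that of the condensate $h_0$, as in Ref. [18]. Let $uY_H$ be the component of the ordinary chemical potentials along $\mathfrak h$, and let $m$ be their isospin splitting. The condensate density is $h_0^2(u-m)/2$. Using $T_3\cdot gT_3=11$, which includes the transverse $W$ bosons, neutrality in $T_3$ and $Y$ gives

$$
m=c\,u,\qquad y+\frac{T^2}6\left(\frac{23}{14}+11c\right)u=0,
$$

where $c=3h_0^2/(22T^2+3h_0^2)$ and $y=(Y-Y_H)\cdot\nu$. The hypercharge in the mode $\mathfrak h$ is therefore $-\omega y$, with $\omega=23/(23+154c)$. The charges in the other three subspaces are conserved. Hence $p\cdot\chi_-^{-1}\nu=2\Gamma_B\,\mathcal N[\nu]/(15v)$, where

$$
\mathcal N[\nu]=\sum_{a=q,L,R}\hat D_a(X_a+\kappa Y_a)\cdot\nu-\kappa\,\omega\hat D_H\,y.\tag{14}
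$$

Setting $\nu=w$ gives $y=0$ and $\mathcal N=\frac32[(3+\kappa)\hat D_q+(2-\kappa)\hat D_L]$. With Eq. (13), the denominator of Eq. (7) reduces to

$$
\Delta=\frac{\Gamma_B}{xv}>0.\tag{15}
$$

## IV. EWBG from the WKB top quark source

The WKB source for $c$-$t$ mixing in Ref. [1] is the force (4) acting on $t_L$ and $t_R$, so the following applies to it as well as to a diagonal top source. Let $J_5=J_{t_L}-J_{t_R}$.

Far behind the wall, helicity flips make the two slopes in $\xi'$ equal. The two helicities have equal conductivities, so $J_5(-\infty)=0$. Far in front, only $Y_H$ distinguishes $t_L$ from $t_R$, and Eq. (12) gives

$$
J_5(+\infty)=-\frac{3\gamma}{4v}\,\frac{\kappa D_q}{1+xD_H}.
$$

Define the weight $\rho=J_5'/J_5(+\infty)$, which describes where the axial top current is absorbed. It satisfies $\int\rho\,dz=1$ for any wall and any reaction rates. Integrating by parts in Eq. (7), we find

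$$
n_B=-\frac{T^2}{10}\,\frac{x\kappa D_q}{1+xD_H}\,\langle\Phi\rangle,\qquad\langle\Phi\rangle=\int\rho\,\Phi\,dz.\tag{16}
$$

The prefactor contains no strong sphaleron, Yukawa or helicity-flip rate. Those rates only determine the shape of a normalized weight.

Since $\Phi\propto v$, Eq. (16) grows as $1/v$ until back-reaction sets in. It vanishes for $\kappa=0$. The conventional WKB result is therefore part of the first correction to Eq. (16).

To compare the two, in Appendix A we solve a wall in which the helicity-flip and Higgs damping rates turn on sharply at $z=0$. It gives $\langle\Phi\rangle=1.09\,\Phi(0)$. The ratio of Eq. (16) to the unscreened result without washout is

$$
r=-0.80\,\frac{xv}{\Gamma_B}\,\frac{\kappa}{1+xD_H}\ \longrightarrow\ -\frac{0.12}{v}\quad(x\to0).\tag{17}
$$

This is independent of the normalization of the force.

| $x/T$ | $v$ | $\kappa$ | $r$ | $\epsilon_{\rm I}$ | $\epsilon_{\rm II}$ |
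|---|---|---|---|---|---|
| $0.001$ | 0.107 | 0.193 | $-1.4$ | $-2.3\times10^{-4}$ | $3.0\times10^{-3}$ |
| $0.003$ | 0.060 | 0.251 | $-2.9$ | $-8.9\times10^{-4}$ | $7.0\times10^{-3}$ |
| $0.01$ | 0.031 | 0.324 | $-5.8$ | $-3.9\times10^{-3}$ | $1.2\times10^{-2}$ |
| $0.03$ | 0.016 | 0.310 | $-6.9$ | $-1.1\times10^{-2}$ | $1.0\times10^{-2}$ |

*Table I. Values of Eqs. (12), (13) and (17), and of the efficiencies of Section V for $h_0=2T$.*

Table I shows that the omitted term already exceeds the conventional one at $v\approx0.1$, and that it reverses the sign of the asymmetry for slower walls. Where $|r|\lesssim1$, both terms are needed, along with other $O(v)$ corrections that we have not computed.

Back-reaction initially increases $\kappa$. It limits the distance over which right-handed leptons can screen, leaving a larger share to the left-handed ones.

## V. EWBG from light fermion sources

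### A. Quarks

Consider a source that adds a density $\bar\nu$ to a quark doublet and removes it from a singlet. Then $X\cdot\nu=0$ and $y=y_0\bar\nu$, where

$$
y_0=-\tfrac9{14},\ \ \tfrac5{14},\ \ \tfrac47,\ \ -\tfrac37
$$

for the charm, strange, bottom (or $b_L$-$s_R$) and $t_L$-$c_R$ sources, respectively. Equations (7), (14) and (15) give $n_B=\epsilon_{\rm I}\,y_0\bar\nu$, with

$$
\epsilon_{\rm I}=-\tfrac25\,x\kappa\,(\hat D_q-\omega\hat D_H).\tag{18}
$$

This is independent of the wall shape and of all fast rates, and scales as $1/v^2$ above the washout scale. The two terms cancel accidentally near $h_0\approx1.2\,T$. Corrections to $\chi_-$ from the top mass [13] are covered by Eq. (7) but omitted from Eq. (18). They can be comparable to it for sources involving the third generation.

For comparison, consider the unscreened network with a point source at the edge of the sphaleron region, neglecting top reactions. The axial number is produced at the rate $2v\bar\nu$ and decays at the rate $4\Gamma_{SS}$, and half of it lies in front. With $\dot n_B=-\frac25\Gamma_Bn_L$, this gives

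$$
n_B=-\frac{\Gamma_B}{20\,\Gamma_{SS}}\,\bar\nu=-6.8\times10^{-5}\,\bar\nu.\tag{19}
$$

For slow enough walls, $\tau$ helicity flips reach equilibrium behind the wall. With the rates of Ref. [1] and $h_0=2T$, we estimate that this happens for $v\lesssim0.15$. This is the lepton transfer mechanism of Refs. [14,15], and it is included in Eq. (7) by reducing $K_-$.

To do so, add $t$ units of $\tau$ injection to $\nu$, and choose $t$ so that the chemical potential driving the flip vanishes. That potential is proportional to $\nu_{l_3}/2-\nu_{\tau_R}+7\omega y/23$. It follows that $t=-14\omega y/(69+7\omega)$ for a quark source, and $t=-23/(69+7\omega)$ for the vector $w$ in $\Delta$. The efficiency becomes

$$
\epsilon_{\rm II}=\frac{\epsilon_{\rm I}+\dfrac{28\,\omega\,x\,\mathcal N_\tau}{5(69+7\omega)}}{1-\dfrac{46\,x\,\mathcal N_\tau}{15(69+7\omega)}},\tag{20}
$$

where Eq. (14), for a unit $\tau$ source, gives

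$$
\mathcal N_\tau=\hat D_L+\kappa\left(\hat D_R-\tfrac12\hat D_L-\tfrac12\omega\hat D_H\right).
$$

For $|y_0|\approx0.6$, the entries of Table I exceed Eq. (19) by factors of about 2–100 in case I, and 25–100 in case II. A charm or $b$-$s$ source of the size used in Ref. [1] thus recovers up to two of its missing orders of magnitude.

We do not claim that these models become viable. The existence of such a source is disputed [2,3]. Moreover, $b$ helicity flips behind the wall, which we have neglected, become important at $v\lesssim0.04$.

### B. Comparison of the two sources

Both terms in Eq. (7) have the same denominator and the same order in $p$. Since $F\propto v$ while $\nu$ is independent of $v$, for slow walls and a light or mixed quark source we generically have

$$
\eta_B^{\rm WKB}/\eta_B^{\rm VIA}\propto v .
$$

This replaces the constant in Eq. (1). For $c$-$t$ mixing in case I, Eqs. (16) and (18) give

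$$
\frac{\eta_B^{\rm WKB}}{\eta_B^{\rm VIA}}=-\frac{7}{12}\,\frac{D_q}{(1+xD_H)(\hat D_q-\omega\hat D_H)}\,\frac{T^2\langle\Phi\rangle}{\bar\nu}.\tag{21}
$$

The approximate agreement of the two methods for this model in Ref. [1] therefore does not extend to slow walls.

### C. The $\tau$ lepton

For a $\tau$ injection source with negligible helicity flips, Eq. (7) gives $n_B=-\frac25x\mathcal N_\tau\bar\nu$. At $x\to0$ the screening enhancement is $\mathcal N_\tau/D_L=1.73$. This agrees with the factor of 1.7 in Ref. [12], and serves as a check. At large $x$ the efficiency tends to $-2/5$, the value for sphaleron equilibrium.

## VI. Summary and conclusions

We have solved the EWBG diffusion equations for slow walls, with Gauss's law and weak sphaleron back-reaction included. The result, Eq. (7), holds for arbitrary profiles and for both force and injection sources. For the Standard Model plasma it reduces to elementary functions of one parameter.

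The strong sphaleron suppression of quark sources is absent from the leading term. The WKB top and $c$-$t$ asymmetries grow as $1/v$, and those from light-quark injection as $1/v^2$, until washout intervenes. For the solvable wall, the omitted WKB term dominates below $v\sim0.1$ and has the opposite sign. Such speeds are used as benchmarks, for example $v=0.05$ in Ref. [15]. In existing networks, the correction amounts to replacing the free susceptibility in the advection term by the screened one.

Our expansion does not apply to fast walls. The coefficient in Eq. (17) is specific to the idealized wall, whereas the form of Eq. (16) is general within the diffusion approximation. Reactions that are neither fast nor slow on the scale $v^2/D$ require a numerical treatment.

## Appendix A: A solvable wall

We use units with $T=1$, and remove a factor $1/6$ from $\sigma$, $\chi$ and $\Gamma$. We keep the members of each doublet in equilibrium and assign no chemical potential to the $W$.

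For $z<0$, top helicity flips and Higgs damping are infinitely fast, and for $z>0$ they are absent. Weak sphalerons act at $z>0$. We take $\Phi$ to be narrow compared with the relaxation lengths, and write $\Phi_0=\Phi(0)$.

Consider the static solution of Eq. (2) with $\mu(-\infty)=0$ and no current at infinity. The identity (9), applied with $\xi$ in place of $\Psi$, gives $\int F\cdot J\,dz=p\cdot\mu(\infty)$.

The part of the force at $z<0$ is cancelled by helicity flips. The part at $z>0$ produces a jump $\delta\mu_{t_R}=\Phi_0$, $\delta\mu_{q_3}=-\Phi_0/2$.

Define the reaction vectors by

$$
a_1=y_1\cdot\mu=\sum_{\rm gen}(2\mu_q-\mu_u-\mu_d),\qquad a_2=y_2\cdot\mu=\mu_{q_3}+\mu_h-\mu_{t_R}.
$$

For $z>0$ these obey $a''=\Lambda^2a$, where

$$
\Lambda^2=\begin{pmatrix}\frac{4}{D_q}&\frac{2}{3D_q}\\[2pt] \frac{2}{3D_q}&\frac1{2D_q}+\frac1{4D_h}\end{pmatrix}\begin{pmatrix}\Gamma_{SS}&0\\0&\Gamma_Y\end{pmatrix},\qquad
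\Lambda^{-1}=\begin{pmatrix}15.63&-7.78\\-2.26&22.25\end{pmatrix}.
$$

For $z<0$, let $y_M\cdot\mu=\mu_{q_3}-\mu_{t_R}$, which must vanish. The decaying solution is

$$
\mu=\frac{9D_q}{28}\,a_1\,\sigma^{-1}\left(y_1-\tfrac43y_M\right),\qquad a_1=a_-e^{z/\ell_-},
$$

with $\ell_-=(28\Gamma_{SS}/9D_q)^{-1/2}=16.53$. Just beyond the jump, $a=(a_--2\Phi_0,\,-\frac32\Phi_0)$.

Right-handed up quark number is changed only by strong sphalerons, and its current vanishes at both ends. Hence $\int a_1dz=0$:

$$
16.53\,a_-+15.63\,(a_--2\Phi_0)+7.78\times\tfrac32\Phi_0=0,\qquad a_-=0.609\,\Phi_0.
$$

The unscreened result follows from $n_L=\frac32a_1$:

$$
\int_0^\infty n_L\,dz=-\tfrac32\ell_-a_-=-15.1\,\Phi_0.
$$

For the screened result, $Y\cdot\sigma\mu$ is constant beyond the jump, so

$$
Y\cdot\sigma\mu(\infty)=\tfrac3{14}D_qa_-+\tfrac32D_q\Phi_0=12.07\,\Phi_0.
$$

The vanishing of the conserved currents makes $\mu(\infty)$ proportional to $\mathfrak h$. Comparison with Eq. (16) then gives $\frac32D_q\langle\Phi\rangle=12.07\,\Phi_0$. The ratio $12.07/15.1=0.80$ is the coefficient in Eq. (17).

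## Appendix B: Long lepton mean free paths

The quark diffusion tail can be shorter than the lepton mean free path. The following identity shows that the total induced lepton number is still governed by the static conductivity.

Consider a lepton species with a symmetric, isotropic, number-conserving collision operator $C$. Write $\delta f=-f_0'\,(G-Y\phi_Y)$, and let $\langle\cdot\rangle$ denote the momentum integral with weight $-f_0'$. The Boltzmann equation is

$$
(v_z-v)\,G'+vY\phi_Y'=-CG .
$$

Number conservation gives $\langle v_zG\rangle=vn$. Multiplying the equation by $U=C^{-1}v_z$, which is odd in $p_z$, gives $\langle U(v_z-v)G\rangle'=-vn$. At both ends $G\to Y\phi_Y$, so

$$
v\int n\,dz=-\sigma Y\,[\phi_Y(+\infty)-\phi_Y(-\infty)],\qquad\sigma=\langle v_zC^{-1}v_z\rangle .
$$

This is the result of the diffusion equation, for any potential profile and without a moment truncation. It does not bound the kinetic corrections to Eq. (7) at finite $v$, which affect the fraction of the charge lying behind the wall.
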